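\documentclass[preprint,authoryear]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{{\rm E}}
\newcommand{\Pd}{P_{\rm d}}
\newcommand{\Pm}{P_{\rm m}}
\newcommand{\bPd}{\bar P_{\rm d}}
\newcommand{\bPm}{\bar P_{\rm m}}
\newcommand{\mom}{\mathsf m}
\newcommand{\vol}{\mathsf v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sch}{Sch}
\newproof{proof}{Proof}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Error exponents of adaptive detection in large dimensions.\\
Application to optimal CFAR tests in Gaussian and elliptical noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
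A signal is to be detected in $N$-dimensional noise whose covariance is known only through $n$ training vectors, with $N$ and $n$ of the same order. For Gaussian noise, a detector is presented whose false alarm probability is exactly the prescribed one for every covariance and all $N,n$, including $n<N$. Up to a factor $\exp(N^{2/3+o(1)})$ on the level, it is uniformly most powerful among all detectors invariant under the rotations that fix the steering vector, and minimax among all detectors. The best false alarm exponent is obtained in closed form, and the generalized likelihood ratio test never attains it. For elliptical noise with unknown textures, a detector based on the directions of the data is shown to have error exponents at least as good as those of every CFAR detector, and the corresponding exponent is also computed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Adaptive detection asks whether a vector $y\in\CC^N$ contains a multiple of a known steering vector $p$, when the noise covariance $C$ is accessible only through $n$ noise-only vectors. A detector is expected to have a constant false alarm rate (CFAR), that is, a false alarm probability free of $C$. The classical solutions are the generalized likelihood ratio test (GLRT) of \citet{Kelly}, the adaptive matched filter \citep{Robey} and, for impulsive noise, the normalized matched filter \citep{Conte} built on the estimator of \citet{Tyler}. They are CFAR because they are invariant under all invertible linear maps preserving $p$, and their optimality has been studied inside this invariance class \citep{Bose,Kraut}. The invariance is expensive. These detectors do not exist for $n<N$, and otherwise they lose a fraction $N/n$ of the signal-to-noise ratio \citep{RMB}.

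Random matrix theory has been used to reduce this loss by regularization. \citet{CKP} proved a central limit theorem for bilinear forms of a robust shrinkage estimator $\hat C_N(\rho)$. They deduced that, in the absence of signal,
\begin{align*}
\frac{\sqrt N\,|y^*\hat C_N^{-1}(\rho)p|}{\sqrt{y^*\hat C_N^{-1}(\rho)y}\sqrt{p^*\hat C_N^{-1}(\rho)p}}
\end{align*}
is asymptotically Rayleigh distributed, and they used this to select $\rho$. \citet{KCPA} then chose $\rho$ to maximize the limiting power. Asymptotically CFAR normalizations of diagonally loaded detectors are studied in \citep{DL}. \citet{RMH1,RMH2} showed that, for a uniformly random steering vector, Ledoit--Wolf nonlinear shrinkage is the best eigenvalue shrinkage to insert in the adaptive matched filter.

These works leave two questions open. First, each of them optimizes inside a given family, so that the best possible detector is not identified. Second, they control the false alarm probability only in the limit and at a fixed level, whereas radar systems operate at very small levels. \citet{CKP} already observe that their approximation degrades in the tail. In fixed dimension both questions are settled by large deviations: the GLRT has the best error exponents for multinomial data \citep{Hoeffding} and in many other models \citep{ZZM}. That theory needs the number of parameters to be small compared with the logarithms of the error probabilities. Here there are $N^2$ nuisance parameters, and these logarithms are of order $N$. Error exponents in this regime have been obtained for source detection in white noise \citep{BDMN}, but we know of no such result for an unknown covariance.

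This article answers both questions for exponentially small levels. For Gaussian noise, we construct an exactly CFAR detector which, up to a subexponential change of level, is as powerful as any competitor that knows the signal and the covariance up to a rotation fixing $p$. We then show that a signal of energy $sn$ can be detected at level $e^{-\gamma n}$ if $\gamma$ is below
\begin{align*}
\mathcal E(s)=\int\log\big(1+s\Theta(x)\big)F(dx),
\end{align*}
and cannot if $\gamma$ is above. Here $F$ is the limiting spectral law of the Gram matrix of the noise and $\Theta$ is explicit. The GLRT collects only the atom of $F$ at zero. Finally we treat the elliptical noise of \citep{CKP}.

Several ingredients are classical. Exact tests obtained by conditioning on the total scatter matrix are those of \citet{LGK}. Our statistic is modeled on the reversed relative entropy that governs large deviations of spectral measures \citep{GNR}. The comparison of tests follows Hoeffding's method of types, and the use of a null hypothesis with inflated variance goes back to \citet{LS}. The new step is to show that the likelihood, averaged over rotations, depends on $y$ through only $o(N)$ statistics, up to a factor $e^{o(N)}$. For this we adapt the spin-wave argument of \citet{MW} and \citet{Pfister}, with a Lanczos basis in place of the lattice.

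Section~\ref{sec:results} states the results and Section~\ref{sec:proof} proves them. The spin-wave lemma is proved in the appendix.

{\it Notations:} $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_1$ the trace norm, $|I|$ the length of an interval, and $\imath=\sqrt{-1}$. We write $u_0$ for the first canonical vector and $\sigma$ for the uniform law on the unit sphere. The constant $K$ may change from line to line and does not depend on $N$, and $K_0$ is an absolute constant.

\section{Main Results}
\label{sec:results}

Let $N\geq2$, $n\geq1$, $M\triangleq n+1$ and $c_N\triangleq N/n$.

\begin{assumption}[Data vectors]
We observe $y=\sqrt{\tau_0}(\mu+z_0)$ and $x_i=\sqrt{\tau_i}z_i$ for $1\leq i\leq n$, where
\begin{itemize}
\item $z_0,\ldots,z_n$ are independent $\mathcal{CN}(0,C)$ vectors, with $C\succ0$ unknown;
\item the textures $\tau_i$ are positive numbers;
\item $\mu=0$ under $\mathcal H_0$, and $\mu\neq0$ is unknown under $\mathcal H_1$.
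\end{itemize}
\end{assumption}

The receiver is given a subspace $\mathcal P\subset\CC^N$ of dimension $r$ where it expects the signal. The main case is $\mathcal P=\CC p$ and $\mu=ap$. We do not require $\mu\in\mathcal P$, so mismatched signals are allowed. For $r=0$ one obtains the canonical form of Hotelling's problem for complex data, whose large dimensional study goes back to \citet{Dempster} and \citet{BS}.

A detector $\phi$ is a measurable function of the data with values in $[0,1]$, the probability of deciding $\mathcal H_1$. We write $\Pd(\phi)$ for its detection probability at $(\mu,C)$, and $\Pm(\phi)=1-\Pd(\phi)$. One cannot hope to match, at every $C$, a competitor designed for that very $C$. Let then $\mathcal G$ be the group of unitary matrices fixing $\mathcal P$ pointwise, and let $C_U\triangleq UCU^*$. We denote by $\bPd(\phi)$ and $\bPm(\phi)$ the averages of these probabilities over the parameters $(U\mu,C_U)$, with $U$ Haar distributed on $\mathcal G$. If $\phi$ is $\mathcal G$-invariant, as are all the adaptive detectors quoted in the introduction, then $\bPd(\phi)=\Pd(\phi)$. In general $\bPd(\phi)$ is an upper bound on the worst power over the orbit.

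\subsection{Theoretical Results}

Until Section~\ref{sec:ell} we take $\tau_i=1$ for all $i$. Let $X\triangleq[y,x_1,\ldots,x_n]\in\CC^{N\times M}$ and $S\triangleq XX^*$. A detector has \emph{level} $\alpha$ if its false alarm probability is at most $\alpha$ for every $C$. It has \emph{conditional level} $\alpha$ if $\EE[\phi\mid S]\leq\alpha$ under $\mathcal H_0$. The null density is proportional to $\exp(-\tr SC^{-1})$, so $S$ is sufficient, and it is complete by uniqueness of Laplace transforms. Hence every CFAR detector with false alarm probability $\alpha$ has conditional level $\alpha$.

Our detector is built from the eigenspaces of the Gram matrix $X^*X$. Put
\begin{align*}
L\triangleq\lceil N^{1/3}\rceil,\qquad q\triangleq\lceil\log^2N\rceil,\qquad J\triangleq(q+1)L^2 .
\end{align*}
Cut $(0,\|S\|]$ into the \emph{windows} $I_k=(2^{-k-1}\|S\|,2^{-k}\|S\|]$, $0\leq k<q$, and $I_q=(0,2^{-q}\|S\|]$. Cut each window into $L^2$ half-open intervals of equal length, which gives the \emph{bands} $B_1,\ldots,B_J$, and put $B_0=\{0\}$. Let $E_j\subset\CC^M$ be the spectral subspace of $X^*X$ for $B_j$, and let
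\begin{align*}
W_j\triangleq E_j\cap(X^*\mathcal P)^\perp,\qquad d_j\triangleq\dim W_j .
\end{align*}
With $R_j$ the squared norm of the projection of $u_0$ on $W_j$, define
\begin{align}
\label{eq:T}
T\triangleq\sum_{j:\,d_j>0}d_j\log\frac{d_j}{MR_j}.
\end{align}
Thus $T$ is large when $u_0$ is unevenly spread over the bands, or when it is correlated with $X^*\mathcal P$ inside some of them.

\begin{proposition}[Exact null distribution]
\label{prop:null}
The $d_j$ are functions of $S$. Under $\mathcal H_0$, for all $N$, $n$, $C$ and all $t<1$,
\begin{align*}
\EE\big[e^{tT}\mid S\big]=\frac{\Gamma(M)}{\Gamma(M-t\sum_jd_j)}\prod_{j:\,d_j>0}\Big(\frac{d_j}M\Big)^{td_j}\frac{\Gamma((1-t)d_j)}{\Gamma(d_j)}.
\end{align*}
\end{proposition}

Let $t_\alpha$ be the upper $\alpha$-quantile of this law. The detector $\phi_\alpha$ decides $\mathcal H_1$ when $T>t_\alpha$, with the usual randomization on ties. It is $\mathcal G$-invariant, and its false alarm probability is exactly $\alpha$ for every $C$. Our first main result is its optimality in the range
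\begin{align}
\label{eq:range}
\kappa^{-1}\leq c_N\leq\kappa,\qquad r\leq\kappa,\qquad \mu^*C^{-1}\mu\leq\kappa N,\qquad e^{-\kappa N}\leq\alpha<1 .
\end{align}

\begin{theorem}[Uniform optimality]
\label{th:opt}
For each $\kappa\geq1$ there exist $K$ and $N_0$ with the following property. Let $N\geq N_0$ and $\Delta_N\triangleq KN^{2/3}\log^3N$. Assume \eqref{eq:range} and $\|C\|\|C^{-1}\|\leq N^\kappa$.
\begin{itemize}
\item[(i)] For every detector $\phi$ of level $\alpha e^{-\Delta_N}$,
\begin{align*}
\Pd(\phi_\alpha)\geq\bPd(\phi)-N^{-1}.
\end{align*}
\item[(ii)] For every detector $\phi$ of conditional level $\alpha e^{-\Delta_N}$,
\begin{align*}
\Pm(\phi_\alpha)\leq(1+N^{-1})\,\bPm(\phi).
\end{align*}
\end{itemize}
\end{theorem}

The competitor $\phi$ may depend on $\mu$ and $C$, while $\phi_\alpha$ depends on neither. No limiting spectrum is assumed, and interferers of polynomial strength are allowed. In (i), the level of $\phi$ is only used at the covariances $U(C+\mu\mu^*/M)U^*$. Part (ii) is multiplicative, so it also compares exponentially small miss probabilities. Since $\Delta_N=o(N)$, it shows that $\phi_\alpha$ realizes, for all $(\mu,C)$ at once, the best tradeoff between the two error exponents available to CFAR detectors. The theorem is informative when $\log(1/\alpha)\gg\Delta_N$, and it makes no optimality claim at a fixed level.

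\subsection{Application to the Detection Threshold}

We now compute the optimal false alarm exponent.

\begin{assumption}[Growth rates]
\label{ass:growth}
$\mathcal P=\CC p$ with $\|p\|=1$, and $\mu=ap$. As $N,n\to\infty$,
\begin{itemize}
\item $c_N\to c\in(0,\infty)$ and $|a|^2/n\to s\in(0,\infty)$;
\item $\frac1N\tr C=1$, and the spectrum of $C$ stays in a compact subset of $(0,\infty)$;
\item the empirical spectral law of $C$ tends weakly to $\nu$, and the spectral measure of $C$ at the vector $p$ tends weakly to $\nu^p$.
\end{itemize}
\end{assumption}

We recall some known facts, with $Z\triangleq[z_0,\ldots,z_n]$. For $\Im z>0$, the equation
\begin{align*}
m(z)=\Big(-z+c\int\frac{t\,\nu(dt)}{1+tm(z)}\Big)^{-1}
\end{align*}
has a unique solution with $\Im m(z)>0$. It is the Stieltjes transform of the almost sure limit $F$ of the empirical spectral law of $Z^*Z/M$ \citep{SB}. The function $m$ extends continuously to $\RR\setminus\{0\}$. The law $F$ has density $\Im m(x)/\pi$ on $(0,\infty)$ and mass $(1-c)_+$ at zero \citep{SC}. Finally \citep{RM}, almost surely,
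\begin{align}
\label{eq:g}
-z\,p^*\big(ZZ^*/M-z\big)^{-1}p\to g(z)\triangleq\int\frac{\nu^p(dt)}{1+tm(z)} .
\end{align}
On the open set $\mathcal B\triangleq\{x>0:\Im m(x)>0\}$ and at zero, define
\begin{align*}
\Theta(x)\triangleq\frac{|g(x)|^2}{\int t\,|1+tm(x)|^{-2}\nu^p(dt)},\qquad \Theta(0)\triangleq\int\frac{\nu^p(dt)}t .
\end{align*}
Thus $\Theta(x)>0$ is the limiting output signal-to-noise ratio $|w^*p|^2/w^*Cw$ of the filter $w=(I_N+m(x)C)^{-1}p$, and $\Theta(0)$ is that of $C^{-1}p$.

\begin{theorem}[Optimal false alarm exponent]
\label{th:exp}
Under Assumption~\ref{ass:growth}, let $-\frac1n\log\alpha_N\to\gamma$ and
\begin{align*}
\mathcal E(s)\triangleq\int\log\big(1+s\Theta(x)\big)F(dx).
\end{align*}
If $\gamma<\mathcal E(s)$, then $\Pm(\phi_{\alpha_N})\to0$ exponentially fast. If $\gamma>\mathcal E(s)$, then $\bPd(\phi)\to0$ for every sequence of detectors of level $\alpha_N$.
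\end{theorem}

Let us compare this with Kelly's GLRT, for $c<1$. Its false alarm probability at threshold $t$ is $(1-t)^{n-N+1}$ \citep{Kelly}, and under $\mathcal H_1$ its statistic tends to $s\Theta(0)/(1+s\Theta(0))$. Its exponent is therefore $(1-c)\log(1+s\Theta(0))$, which is the contribution of the atom of $F$. Since $F(\mathcal B)=\min\{c,1\}$, the GLRT is strictly suboptimal for every covariance. Moreover $\mathcal E(s)$ remains positive for $c\geq1$. For white noise, $\mathcal E(s)=\log(1+s)$ whatever the value of $c$.

\subsection{Application to Elliptical Noise}
\label{sec:ell}

Now let the textures be unknown. Denote by $\mathcal C(\alpha)$ the class of detectors $\phi(y,z_1,\ldots,z_n)$ such that
\begin{align*}
\EE\big[\phi(\sqrt{\tau}z_0,z_1,\ldots,z_n)\mid ZZ^*\big]\leq\alpha\qquad\text{for every }\tau>0 .
\end{align*}
These competitors are given the training textures. By completeness, the class contains every detector whose false alarm probability equals $\alpha$ for all $C$ and $\tau_0$. An example is the normalized matched filter built on Tyler's estimator.

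\begin{theorem}[Unknown textures]
\label{th:ell}
Let $\mathcal P=\CC p$, $\kappa\geq1$ and $\varepsilon>0$. There exist $K$, $N_0$ and detectors $\psi_\alpha$, depending on the data only through $y/\|y\|$ and the $x_i/\|x_i\|$, with the following property. If $N\geq N_0$, \eqref{eq:range} holds, $\frac1N\tr C=1$ and $\kappa^{-1}I_N\preceq C\preceq\kappa I_N$, then for all textures the false alarm probability of $\psi_\alpha$ is at most $\alpha$, and
\begin{align*}
\Pm(\psi_\alpha)\leq N^K\,\bPm(\phi)\qquad\text{for every }\phi\in\mathcal C(\alpha e^{-\varepsilon N}).
\end{align*}
\end{theorem}

As $\psi_\alpha$ only uses directions, its error probabilities are unchanged when the $\tau_i$ are random and depend on the $z_i$. This covers elliptical laws. To state the corresponding exponent, let
\begin{align*}
\chi_\tau(x)&\triangleq\tau^{-1}|\tau+(\tau-1)xm(x)|^2\quad(x\in\mathcal B),\qquad\chi_\tau(0)\triangleq1-c+c\tau,\\
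\mathcal E(s,\tau)&\triangleq\int\log\big(\chi_\tau(x)+s\tau\Theta(x)\big)F(dx),
\end{align*}
so that $\mathcal E(s,1)=\mathcal E(s)$.

\begin{corollary}[Exponent in elliptical noise]
\label{co:ell}
Under Assumption~\ref{ass:growth}, the number $\mathcal E_{\rm ell}(s)\triangleq\inf_{\tau>0}\mathcal E(s,\tau)$ is positive. Let $-\frac1n\log\alpha_N\to\gamma$. If $\gamma<\mathcal E_{\rm ell}(s)$, then $\Pm(\psi_{\alpha_N})\to0$ exponentially fast, provided $\kappa$ is large and $\varepsilon$ is small. If $\gamma>\mathcal E_{\rm ell}(s)$, then $\bPd(\phi)\to0$ for every sequence $\phi\in\mathcal C(\alpha_N)$.
\end{corollary}

These results are weaker than their Gaussian counterparts in two respects. The detector $\psi_\alpha$ is conservative rather than exactly CFAR, and it is not designed for fast computation. Also, it is compared with the class $\mathcal C$ and not with all detectors of a given level.

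\section{Proof}
\label{sec:proof}

We first introduce a representation used throughout. Let $X=[y,z_1,\ldots,z_n]$ with $y=\theta(\mu+z_0)$, where $\theta=1$ until Section~\ref{sec:exponent}. The density $\Phi$ of $y$ with respect to $\mathcal{CN}(0,C)$ satisfies
\begin{align}
\label{eq:Phi}
\log\Phi(y)=y^*C^{-1}y-(y/\theta-\mu)^*C^{-1}(y/\theta-\mu)-2N\log\theta .
\end{align}
Choose measurably $X_S\in\CC^{N\times M}$ with $X_SX_S^*=S$. Lebesgue measure and the null laws are invariant under right multiplication by unitary matrices. Under each of them, given $S$, we may therefore write $X=X_SV$ with $V$ Haar distributed. Then $u\triangleq Vu_0$ has law $\sigma$ and $y=X_Su$. Moreover $T$ is a function of $(S,u)$: one computes the $W_j$ from $X_S$ and replaces $u_0$ by $u$.

For a detector $\phi$, let $\phi_S(u)\triangleq\EE[\phi(X_SV)\mid Vu_0=u]$. Conditional level $\alpha$ means that $\int\phi_S\,d\sigma\leq\alpha$ for almost every $S$. At the parameter $(U\mu,C_U)$, the density of $X$ is a constant, free of $U$, times $e^{-\tr SC_U^{-1}}\Phi(U^*y)$. Hence, for a measure $\lambda$ not depending on $\phi$,
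\begin{align}
\label{eq:rep}
\bPd(\phi)&=\int\lambda(dS)\int\phi_S(u)f_S(X_Su)\,\sigma(du),\\
f_S(y)&\triangleq\int_{\mathcal G}e^{-\tr SC_U^{-1}}\Phi(U^*y)\,dU.\nonumber
\end{align}

\subsection{Null distribution and comparison of detectors}

Let $W_*$ be the orthogonal complement of $\bigoplus_jW_j$. Its dimension $d_*$ is at most $rJ$. Under $\mathcal H_0$ and given $S$, the vector $u$ is a normalized standard Gaussian vector. So $R_j=G_j/G$, where the $G_j$, $j\in\{*,0,\ldots,J\}$, are independent Gamma$(d_j)$ variables with sum $G$. Indices with $d_j=0$ are omitted. The moments of the Dirichlet law give Proposition~\ref{prop:null}.

Since $M\log(G/M)\leq G-M$ and $d_*\log\frac{d_*}{MR_*}\geq-d_*\log M$, we also have
\begin{align*}
T\leq d_*\log M+\sum_{j\in\{*,0,\ldots,J\}}\Big(G_j-d_j-d_j\log\frac{G_j}{d_j}\Big).
\end{align*}
By Chernoff's bound, each summand exceeds $t$ with probability at most $2e^{-t}$. Its exponential moment of order $1-1/M$ is thus at most $2M$. Markov's inequality now gives, under \eqref{eq:range},
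\begin{align}
\label{eq:quantile}
t_\alpha\leq\log(1/\alpha)+KJ\log N .
\end{align}

The next lemma is Hoeffding's argument in the form we need.

\begin{lemma}
\label{le:compare}
Let $f\geq0$ and $0\leq\varphi\leq1$ be $\sigma$-integrable. Suppose that each $u$ in a set $\mathcal A$ satisfies $\sigma\{u':f(u')\geq e^{-\Delta}f(u)\}\geq v$. Then
\begin{align*}
\int_{\mathcal A}\varphi f\,d\sigma\leq\frac{e^\Delta}v\int\varphi\,d\sigma\int f\,d\sigma .
\end{align*}
If moreover $\int\varphi\,d\sigma\leq\alpha'\leq v/2$, then
\begin{align*}
\int_{\mathcal A}f\,d\sigma\leq\Big(1+\frac{2\alpha'e^\Delta}v\Big)\int(1-\varphi)f\,d\sigma .
\end{align*}
\end{lemma}
\begin{proof}
For $u\in\mathcal A$ we have $\int f\geq ve^{-\Delta}f(u)$ and, in the second case, $\int(1-\varphi)f\geq\frac v2e^{-\Delta}f(u)$. Insert these bounds in $\int_{\mathcal A}\varphi f\leq(\sup_{\mathcal A}f)\int\varphi$. For the second claim, add $\int_{\mathcal A}(1-\varphi)f$. \qed
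\end{proof}

A detector of level $\alpha$ need not have conditional level $\alpha$, but it nearly does on average.

\begin{lemma}
\label{le:level}
Let
\begin{align*}
\mathcal L(\phi)\triangleq\int\lambda(dS)\int\phi_S\,d\sigma\int f_S(X_Su)\,\sigma(du).
\end{align*}
If $\phi$ has conditional level $\alpha$, then $\mathcal L(\phi)\leq\alpha$. If $\phi$ has level $\alpha$, $\theta=1$ and $\mu^*C^{-1}\mu\leq KM$, then $\mathcal L(\phi)\leq K\sqrt M\alpha$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:rep}. For the second, $\mathcal L(\phi)$ is the orbit average of $\EE[\phi(XV)]$, with $V$ an independent Haar matrix. Fix a point of the orbit and call it $(\mu,C)$. Then $XV$ is distributed as $Z+\mu u^*$ with $u\sim\sigma$ independent of $Z$. The density of $Z+t\mu u^*$ with respect to the law of $Z$ is
\begin{align*}
h_t(X)=e^{-t^2\mu^*C^{-1}\mu}\int\cosh\big(2t\,\Re[\mu^*C^{-1}Xu]\big)\sigma(du).
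\end{align*}
Thus $h_t\geq e^{-K}h_1$ for $1\leq t^2\leq1+1/M$. Now draw $Mt^2$ from the Gamma$(M)$ law. The matrix $Z+t\mu u^*$ then follows the null law with covariance $C+\mu\mu^*/M$, and $t^2$ lies in the above interval with probability at least $1/(K_0\sqrt M)$. Hence $h_1$ is at most $K\sqrt M$ times the density of that null law. \qed
\end{proof}

We shall also use that, if $\phi$ has level $1/2$ and $\theta=1$, then
\begin{align}
\label{eq:lower}
\bPm(\phi)\geq\tfrac14\exp(-2\mu^*C^{-1}\mu).
\end{align}
Indeed, at each point of the orbit and with expectations under $\mathcal H_0$, the Cauchy--Schwarz inequality gives $\frac14\leq\EE[(1-\phi)\Phi]\,\EE[1/\Phi]$, and $\EE[1/\Phi]=\exp(2\mu^*C^{-1}\mu)$.

\subsection{Flatness of the averaged likelihood}

In this section $S$ is a fixed matrix, and we allow more general windows. Take finitely many disjoint bounded intervals $I_k$ and an integer $L\geq2$. Cut each $I_k$ into $L^2$ bands of equal length, giving $J$ bands in all. Let $O_k$ and $P_j$ be the spectral projectors of $S$ on the windows and on the bands, and let $Q_j$ be the projector on $\Ran P_j\cap\mathcal P^\perp$. On $\bigoplus_k\Ran O_k$ we use the norm
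\begin{align*}
|y|_*^2\triangleq\sum_k\|O_ky\|^2/|I_k| .
\end{align*}
For $\Lambda>0$, let $f_S^\Lambda$ be defined as $f_S$, with the integral restricted to
\begin{align*}
\mathcal G_S\triangleq\Big\{U\in\mathcal G:\ \sum_k|I_k|\,\|O_kC_U^{-1}O_k\|\leq\Lambda\Big\}.
\end{align*}
Everything rests on the following lemma, which is proved in the appendix.

\begin{lemma}
\label{le:key}
For $j$ in any set of bands, let $w_j\in\Ran Q_j$ be a unit vector, and let $\Pi=\sum_jw_jw_j^*$. Then, for all $y\in\CC^N$ and $t\in\RR$,
\begin{align*}
f_S^\Lambda(e^{\imath t\Pi}y)\geq e^{-15\Lambda/L}f_S^\Lambda(y).
\end{align*}
\end{lemma}

Say that $y,y'\in\bigoplus_k\Ran O_k$ have the \emph{same type} if $\|Q_jy\|=\|Q_jy'\|$ and $(P_j-Q_j)(y-y')=0$ for every band. For the rest of this section we assume that
\begin{align}
\label{eq:lip}
y\mapsto\log\Phi(U^*y)\ \text{ is $\Lambda$-Lipschitz for $|\cdot|_*$ on }\{|y|_*\leq2\},\text{ for all }U\in\mathcal G_S .
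\end{align}
The same then holds for $\log f_S^\Lambda$, unless $f_S^\Lambda\equiv0$, in which case the next two lemmas are trivial.

\begin{lemma}
\label{le:type}
If $y$ and $y'$ have the same type and $|y|_*\leq2$, then
\begin{align*}
f_S^\Lambda(y')\geq e^{-K_0\Lambda(\log L)/L}f_S^\Lambda(y).
\end{align*}
\end{lemma}
\begin{proof}
For each $j$ with $Q_j(y-y')\neq0$, let $w_j$ be the unit vector in that direction. The vectors $Q_jy$ and $Q_jy'$ have equal norms and equal components orthogonal to $w_j$. Hence $|w_j^*y|=|w_j^*y'|$, and $y'=\exp(\imath\sum_j\vartheta_jw_jw_j^*)y$ for some $\vartheta_j\in[0,2\pi)$. Expand each $\vartheta_j/2\pi$ in base two. For $l=1,\ldots,\lceil\log_2L\rceil$, apply Lemma~\ref{le:key} with $t=2\pi2^{-l}$ to the bands whose $l$-th digit is one. These rotations preserve $|\cdot|_*$ and bring $y$ within $4\pi/L$ of $y'$. We conclude with \eqref{eq:lip}. \qed
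\end{proof}

\begin{lemma}
\label{le:volume}
Suppose that $L\leq M$, and that the windows lie in $(0,\infty)$, cover the nonzero spectrum of $S$ and satisfy $\sup I_k\leq2|I_k|$. Define $T(u)$ by \eqref{eq:T} with these bands. Then, for every unit vector $u$,
\begin{align*}
\sigma\Big\{u':f_S^\Lambda(X_Su')\geq e^{-K_0\Lambda(\log L)/L}f_S^\Lambda(X_Su)\Big\}\geq e^{-T(u)-K_0(r+1)J\log M}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the set of unit vectors having the same projection on $W_*$ and the same $R_j$ as $u$. We show that the set in the statement contains the $2/M$-neighborhood of $\mathcal O$ in the sphere, and then bound the measure of this neighborhood.

Note that $|X_Sw|_*\leq\sqrt2\|w\|$ for all $w$, that $X_SW_0=0$, and that $X_S$ maps $W_j$ into $\Ran Q_j$ for $j\geq1$. Let $u''\in\mathcal O$, $y=X_Su$ and $y''=X_Su''$. Then $(P_j-Q_j)(y-y'')=0$. The projections of $u$ and $u''$ on $E_j$ have a common norm $a_j$. So, for a band in the window $I_k$,
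\begin{align*}
\big(\|Q_jy\|-\|Q_jy''\|\big)^2\leq\big|\|P_jy\|^2-\|P_jy''\|^2\big|\leq|I_k|L^{-2}a_j^2 .
\end{align*}
Since $\sum_ja_j^2\leq1$, adjusting the lengths of the $Q_jy''$ moves $y''$ by at most $1/L$ in $|\cdot|_*$, and it produces a vector of the same type as $y$. Lemma~\ref{le:type} and \eqref{eq:lip} give the inclusion.

We may assume that $T(u)<\infty$. Let $w\sim\mathcal{CN}(0,I_M)$ and $\varrho_j=\sqrt{MR_j}$. Consider the following event:
\begin{itemize}
\item in an orthonormal basis of $W_*$, each coordinate of $w-\sqrt Mu$ has modulus at most $1/M$;
\item for each $j\geq0$ with $d_j>0$, the projection of $w$ on $W_j$ has norm in $[\varrho_j,\varrho_j+1/M]$.
\end{itemize}
On this event $w/\sqrt M$ is within $1/M$ of $\mathcal O$. Hence $w/\|w\|$ is within $2/M$ of $\mathcal O$, and $\|w\|^2\leq M+3$. Bounding the Gaussian density from below, the event has probability at least
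\begin{align*}
e^{-M-3}M^{-2d_*}\prod_j\frac{(\varrho_j+1/M)^{2d_j}-\varrho_j^{2d_j}}{d_j!}.
\end{align*}
Each numerator is at least $2d_jM^{-3/2}\varrho_j^{2d_j}$, and $d!\leq ed(d/e)^d$. So each factor of the product is at least $M^{-2}(eMR_j/d_j)^{d_j}$. The probability is therefore at least $e^{-3-d_*}M^{-2d_*-2(J+1)}e^{-T(u)}$. \qed
\end{proof}

\subsection{Optimality of the detector}

We now prove Theorem~\ref{th:opt}, using the windows that define $\phi_\alpha$. For $k<q$ we have $|I_k|O_k\preceq S$, whence $|I_k|\|O_kC_U^{-1}O_k\|\leq\|C_U^{-1/2}X\|^2$. The same bound holds for $k=q$ and $N$ large, because
\begin{align*}
2^{-q}\|S\|\|C^{-1}\|\leq2^{-q}N^\kappa\|C_U^{-1/2}X\|^2 .
\end{align*}
At the parameter $(U\mu,C_U)$, the matrix $C_U^{-1/2}X$ is a standard Gaussian matrix plus a matrix of norm at most $\sqrt{\kappa N}$. Take $\Lambda=K(q+1)N$ with $K$ large. By the Gaussian tail bound for the spectral norm, under the joint law of $(U,X)$,
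\begin{align}
\label{eq:trunc}
\int\lambda(dS)\int(f_S-f_S^\Lambda)(X_Su)\,\sigma(du)=P(U\notin\mathcal G_S)\leq e^{-3\kappa N}.
\end{align}
For $U\in\mathcal G_S$ and $y\in\Ran S$, the Cauchy--Schwarz inequality gives
\begin{align*}
\|C_U^{-1/2}y\|\leq\sum_k\|O_kC_U^{-1}O_k\|^{1/2}\|O_ky\|\leq\Lambda^{1/2}|y|_* .
\end{align*}
Since $\theta=1$, the function $\log\Phi(U^*y)$ is affine in $y$, and its Lipschitz constant is at most $2(\kappa N\Lambda)^{1/2}\leq\Lambda$. Thus \eqref{eq:lip} holds.

Both $\Lambda(\log L)/L$ and $J\log M$ are $O(N^{2/3}\log^3N)$. By Lemma~\ref{le:volume} and \eqref{eq:quantile}, Lemma~\ref{le:compare} applies for each $S$ with
\begin{align*}
f(u)=f_S^\Lambda(X_Su),\quad\mathcal A=\{T\leq t_\alpha\},\quad\Delta=KN^{2/3}\log^3N,\quad v=\alpha e^{-\Delta}.
\end{align*}
Set $\Delta_N=3\Delta$ and $\alpha'=\alpha e^{-\Delta_N}$, so that $\alpha'e^\Delta/v=e^{-\Delta}$.

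If $\phi$ has level $\alpha'$, integrate the first bound of Lemma~\ref{le:compare} over $S$. With \eqref{eq:rep}, \eqref{eq:trunc}, Lemma~\ref{le:level} and the invariance of $\phi_\alpha$, we get
\begin{align*}
\bPd(\phi)\leq\Pd(\phi_\alpha)+e^{-3\kappa N}+K\sqrt Me^{-\Delta},
\end{align*}
which proves (i). If $\phi$ has conditional level $\alpha'$, the second bound gives in the same way
\begin{align*}
\Pm(\phi_\alpha)\leq e^{-3\kappa N}+(1+2e^{-\Delta})\bPm(\phi).
\end{align*}
By \eqref{eq:lower}, the first term is at most $4e^{-\kappa N}\bPm(\phi)$. This proves (ii).

\subsection{Computation of the exponent}
\label{sec:exponent}

Here $\theta>0$ is arbitrary but fixed, and $\tau=\theta^2$. Define the conditional likelihood ratio
\begin{align*}
\ell\triangleq f_S(y)\Big/\int f_S(X_Su)\,\sigma(du).
\end{align*}
Both $T$ and $\ell$ are $\mathcal G$-invariant, so their laws are constant along the orbit.

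\begin{proposition}
\label{prop:limit}
Under Assumption~\ref{ass:growth}, for each $\varepsilon>0$ and outside an event of exponentially small probability,
\begin{align*}
T\geq M(\mathcal E(s,\tau)-\varepsilon)\qquad\text{and}\qquad\log\ell\leq M(\mathcal E(s,\tau)+\varepsilon).
\end{align*}
\end{proposition}
\begin{proof}
Changing the phase of $p$, we may take $a>0$. Let $\xi=X^*p/\sqrt M$, and let $\Sigma_N$ be the $2\times2$ matrix spectral measure of $X^*X/M$ at the pair $(u_0,\xi)$. For a $2\times2$ matrix $A\succeq0$, put
\begin{align*}
\Sch(A)\triangleq\inf\{w^*Aw:\ w\in\CC^2,\ w_1=1\}.
\end{align*}
This Schur complement is homogeneous, superadditive and upper semicontinuous, and it is continuous where $A_{22}>0$. For any choice of bands, $R_j=\Sch(\Sigma_N(B_j/M))$.

{\it Limit of $\Sigma_N$.} Let $H=Z^*(I_N-pp^*)Z/M$, $\zeta=Z^*p/\sqrt M$ and $D=\diag(\theta,1,\ldots,1)$. Then
\begin{align*}
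X^*X/M=DHD+\xi\xi^*,\qquad\xi=D\zeta+\theta aM^{-1/2}u_0 .
\end{align*}
Fix $z$ with $\Im z>0$. By right invariance of $Z$, the vector $u_0$ behaves as a uniform unit vector independent of $(H,\zeta)$. Also $H+\zeta\zeta^*=Z^*Z/M$, and $\zeta^*(Z^*Z/M-z)^{-1}\zeta\to1-g$ by \eqref{eq:g}. With the Sherman--Morrison formula this yields, in probability,
\begin{align*}
[u_0,\zeta]^*(H-z)^{-1}[u_0,\zeta]\to\diag(m,g^{-1}-1).
\end{align*}
Next, $DHD-z=D(H-z+z(1-\tau^{-1})u_0u_0^*)D$. A second use of the formula gives, with $m_\tau\triangleq m/(\tau+(\tau-1)zm)$,
\begin{align*}
[u_0,\xi]^*(DHD-z)^{-1}[u_0,\xi]\to\mathcal M_0\triangleq\begin{bmatrix}m_\tau&\sqrt{s\tau}\,m_\tau\\\sqrt{s\tau}\,m_\tau&s\tau m_\tau+g^{-1}-1\end{bmatrix}.
\end{align*}
Adding $\xi\xi^*$, we find that $\Sigma_N$ tends weakly to the measure $\Sigma$ with Stieltjes transform
\begin{align*}
\mathcal M=\Omega^{-1}\mathcal M_0,\qquad\Omega\triangleq I_2+\mathcal M_0\diag(0,1)=\begin{bmatrix}1&\sqrt{s\tau}\,m_\tau\\0&s\tau m_\tau+g^{-1}\end{bmatrix}.
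\end{align*}
The empirical spectral law of $X^*X/M$ tends to $F$, since $X-Z$ has rank one. On $\{\|Z\|\leq K\sqrt M\}$, the Stieltjes transforms of this law and of $\Sigma_N$ are $O(M^{-1/2})$-Lipschitz in $Z$. By Gaussian concentration, fixed deviations in both convergences have exponentially small probability. The limits below are understood in this sense.

For $x\in\mathcal B$ we have $\Im m_\tau=\Im m/\chi_\tau$ and $\Im(g^{-1})=\Im m/\Theta$. Hence $\mathcal M$ extends continuously to $\mathcal B$, where
\begin{align*}
\Im\mathcal M=\Omega^{-1}(\Im\mathcal M_0)(\Omega^{-1})^*\succ0 .
\end{align*}
The matrix $(\Omega^{-1})^*$ maps $\{w:w_1=1\}$ onto itself. Therefore
\begin{align*}
\Sch(\Im\mathcal M)=\Sch(\Im\mathcal M_0)=h\,\Im m,\qquad h\triangleq(\chi_\tau+s\tau\Theta)^{-1}.
\end{align*}
If $c<1$, then $-zm\to1-c$ and $mg\to\Theta(0)$ as $z\uparrow0$. Since
\begin{align*}
\mathcal M_{11}=\frac m{\tau+(\tau-1)zm+s\tau mg},\qquad\mathcal M_{22}=1-\frac g{1+s\tau m_\tau g},
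\end{align*}
we get $\Sigma(\{0\})=\diag((1-c)h(0),0)$. Thus $\Sch(d\Sigma/dF)=h$ holds $F$-almost everywhere, where $d\Sigma/dF$ is the density of the absolutely continuous part. Note that $\mathcal E(s,\tau)=-\int\log h\,dF$.

{\it Lower bound on $T$.} Fix a finite partition $\mathcal I$ of $[0,\infty)$ into intervals whose positive endpoints are not atoms of $\Sigma$. Group the sets $B_j/M$ according to the interval containing their right endpoint. Their lengths tend to zero uniformly, and $J=o(N)$. The log-sum inequality and the properties of $\Sch$ then give
\begin{align*}
\liminf\frac TM\geq\sum_{I\in\mathcal I}F(I)\log\frac{F(I)}{\Sch(\Sigma(I))}=-\int\log h_{\mathcal I}\,dF,
\end{align*}
where $h_{\mathcal I}=\Sch(\Sigma(I)/F(I))$ on $I$. Take nested partitions with mesh tending to zero on compact sets. The martingale differentiation theorem gives $\limsup h_{\mathcal I}\leq h$, $F$-almost everywhere. Since $\int h_{\mathcal I}\,dF\leq1$, the functions $(\log h_{\mathcal I})_+$ are uniformly integrable. Fatou's lemma proves the first claim.

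{\it Upper bound on $\ell$.} We now use the single window $(0,KM]$, with $K$ so large that $\|S\|\leq KM$ outside an exponentially rare event, and we keep $L$ fixed. With $\Lambda$ a large multiple of $M$, not depending on $L$, we have $\mathcal G_S=\mathcal G$, and \eqref{eq:lip} follows from \eqref{eq:Phi}.

For these finitely many bands, $d_j/M\to F(B_j/M)$, because $d_0=(M-N)_+$ and $F$ has no positive atom. We claim that
\begin{align*}
\liminf R_j\geq\int_{B_j/M}h\,dF .
\end{align*}
For $j\geq1$, take a closed interval $I\subset B_j/M$ with $F(I)>0$ whose endpoints are not atoms of $\Sigma$. Then $R_j\geq\Sch(\Sigma_N(I))\to\Sch(\Sigma(I))\geq\int_Ih\,dF$, and we let $I$ fill the band. For $j=0$ only the case $c<1$ matters. The nonzero eigenvalues of $S/M$ are then bounded away from zero, so that $R_0\to\Sigma_{11}(\{0\})$. This proves the claim.

To deal with bands of zero $F$-measure, increase by $L^{-2}/(J+1)$ the squared norm of the component of $u$ in each nonzero $W_j$, and normalize. The resulting unit vector $\tilde u$ satisfies $\|\tilde u-u\|\leq2/L$. By Jensen's inequality in each band,
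\begin{align*}
\limsup T(\tilde u)/M\leq\mathcal E(s,\tau)+L^{-2}.
\end{align*}
Lemma~\ref{le:volume} at $\tilde u$, together with \eqref{eq:lip}, gives $\log\ell\leq T(\tilde u)+KM(\log L)/L+o(M)$. It remains to take $L$ large. \qed
\end{proof}

For $\tau=1$, the first inequality of Proposition~\ref{prop:limit} and \eqref{eq:quantile} prove the first part of Theorem~\ref{th:exp}. The second inequality and \eqref{eq:rep} give, for every detector,
\begin{align}
\label{eq:converse}
\bPd(\phi)\leq o(1)+e^{M(\mathcal E(s,\tau)+\varepsilon)}\mathcal L(\phi).
\end{align}
With Lemma~\ref{le:level}, this proves the second part.

\subsection{Removing the textures}

We finally prove Theorem~\ref{th:ell} and Corollary~\ref{co:ell}. Normalizing the training vectors perturbs most of them slightly, but on the exponential scale a few may be perturbed a lot. We therefore replace bands by moments, which are stable under small perturbations, and we allow a few vectors to be deleted.

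Take $\|p\|=1$. By standard Gaussian bounds there is $b\geq2$, depending only on $\kappa$, such that
\begin{align}
\label{eq:good}
b^{-1}\sqrt N\leq\|\mu+z_0\|\leq b\sqrt N,\qquad\|[z_1,\ldots,z_n]\|\leq b\sqrt N
\end{align}
with probability at least $1-e^{-4\kappa N}$. Call a vector or matrix \emph{bounded} if its norm is at most $4b^3\sqrt N$. For an integer $l_0$, define
\begin{align*}
\mom_S(y)\triangleq\big(M^{-l-1}y^*S^ly,\ M^{-l-1/2}p^*S^ly\big)_{0\leq l\leq l_0}.
\end{align*}

\begin{lemma}
\label{le:moments}
There exist $l_0$ and $\eta>0$, depending only on $\kappa$ and $\varepsilon$, such that for $\theta\in[b^{-2},b^2]$ and bounded $S^{1/2}$, $y$, $y'$,
\begin{align*}
\|\mom_S(y)-\mom_S(y')\|_\infty\leq4\eta\quad\Longrightarrow\quad f_S(y')\geq e^{-\varepsilon N/2}f_S(y).
\end{align*}
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $l_0\to\infty$ and $\eta\to0$. Along a subsequence, the matrix spectral measures of $S/M$ at $(p,y/\sqrt M)$ and at $(p,y'/\sqrt M)$ converge to the same limit. Fix $L$. Take a single window of length $KM$ containing the whole spectrum of $S$, placed so that the band endpoints divided by $M$ are fixed and are not atoms of the limit. With $\Lambda$ a large multiple of $M$, not depending on $L$, we have $\mathcal G_S=\mathcal G$ and \eqref{eq:lip}. In each band, the Gram matrices of the two projected pairs have the same limit.

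Let $p'$ be obtained from $p$ by deleting the components $P_jp$ that tend to zero, and normalizing. The plane rotation $V$ with $Vp'=p$ satisfies $\|V-I_N\|_1\to0$. Replacing $(S,y,y')$ by $(VSV^*,Vy,Vy')$ changes $\log f_S(y)$ and $\log f_S(y')$ by $o(M)$, and it does not change the limits. So we may assume that each $P_jp$ is either zero or bounded away from zero.

Then $\|(P_j-Q_j)(y-y')\|$ and $\|Q_jy\|-\|Q_jy'\|$ are $o(\sqrt M)$. Thus $y'$ is within $o(1)$, for $|\cdot|_*$, of a vector of the same type as $y$. Lemma~\ref{le:type} and \eqref{eq:lip} give
\begin{align*}
\log f_S(y)-\log f_S(y')\leq KM(\log L)/L+o(M),
\end{align*}
which is a contradiction for $L$ large. \qed
\end{proof}

For a matrix $Y$ with $N$ rows and at most $M$ columns, let
\begin{align*}
\vol_t(Y)\triangleq\sigma\big\{u:\ \|\mom_{YY^*}(Yu)-\mom_{YY^*}(Yu_0)\|_\infty\leq t\big\}.
\end{align*}
We need three properties of this quantity.

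(a) If $Y$ has independent $\mathcal{CN}(0,C)$ columns, then $P(\vol_\eta(Y)\leq v,\ Y\text{ bounded})\leq Kv$. Indeed, cut the range of $\mom$ into $K$ cells of diameter at most $\eta$. Given $YY^*$, the event forces $\mom_{YY^*}(Yu_0)$ into a cell of conditional probability at most $v$.

(b) There is $\delta\in(0,1/2)$ such that, for bounded $Y,Y'$ with $\|Y-Y'\|\leq4b\delta\sqrt N$, we have $\vol_t(Y)\leq\vol_{t+\eta}(Y')$ for all $t$. Indeed, $\mom_{YY^*}(Yu)$ is Lipschitz in $Y/\sqrt N$ on bounded matrices, uniformly in $u$.

(c) Fix $k'$, and let $Y$ be deterministic with $M-k'$ columns and $\|Y\|\leq2b^3\sqrt N$. Append $k'$ independent $\mathcal{CN}(0,C)$ columns $z_i$ to obtain $Y'$. With probability tending to one, uniformly in $Y$, the matrix $Y'$ is bounded and $\vol_{4\eta}(Y')\geq\frac12\vol_{3\eta}(Y)$.

To prove (c), note that the appended block has norm at most $2\sqrt N$ with probability tending to one. Expand the powers of $Y'Y'^*=YY^*+\sum_iz_iz_i^*$. For a fixed bounded $y$, each new term of $\mom_{Y'Y'^*}(y)$ contains a centered factor $M^{-l-1}z_i^*(YY^*)^ly$ of variance $O(1/M)$, the other factors being $O_P(1)$. Hence $\mom_{Y'Y'^*}(y)-\mom_{YY^*}(y)\to0$ in probability, uniformly in $Y$ and $y$. A uniform unit vector of $\CC^M$ can be written $u'=(\sqrt{1-\|w\|^2}\,u,w)$, where $u$ is uniform and independent of $w\in\CC^{k'}$, and $w\to0$ in probability. So, given any value of $u$,
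\begin{align*}
\mom_{Y'Y'^*}(Y'u')-\mom_{YY^*}(Yu)\to0
\end{align*}
in probability, uniformly. Condition $u$ on the event defining $\vol_{3\eta}(Y)$ and apply Markov's inequality to obtain (c).

{\it The detector.} Let $D_0\triangleq\{i\geq1:|\|z_i\|/\sqrt N-1|>\delta\}$. The indices belong to $D_0$ independently, each with probability at most $2e^{-\delta^2N/K}$. So there is a fixed $k$ such that, for large $N$, the event $\mathcal F$ that \eqref{eq:good} holds and $\#D_0\leq k$ has probability at least $1-e^{-3\kappa N}$. For $D\subset\{1,\ldots,n\}$ and $\omega$ in a finite $\delta$-net of $[b^{-1},b]$, put
\begin{align*}
\tilde Y_{D,\omega}\triangleq\sqrt N\Big[\frac{\omega y}{\|y\|},\Big(\frac{x_i}{\|x_i\|}\Big)_{i\notin D}\Big],\qquad Y_{D,\theta}\triangleq\big[\theta(\mu+z_0),(z_i)_{i\notin D}\big].
\end{align*}
Only the first matrix is observable. Let $v\triangleq\alpha N^{-2k-1}$. The detector $\psi_\alpha$ decides $\mathcal H_1$ if there is a set $D_1$ with $\#D_1\leq k$ such that
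\begin{align*}
\vol_{2\eta}(\tilde Y_{D,\omega})\leq v\qquad\text{for all $\omega$ and all $D\supset D_1$ with $\#D\leq2k$}.
\end{align*}

{\it False alarms.} Suppose that $\mu=0$, that $\mathcal F$ holds and that $\psi_\alpha$ decides $\mathcal H_1$. Take $D=D_0\cup D_1$ and $\omega$ within $\delta$ of $\|z_0\|/\sqrt N$. Then $Y_{D,1}$ is bounded, and (b) gives $\vol_\eta(Y_{D,1})\leq v$. By (a) and a union bound over $D$, the false alarm probability is at most $e^{-3\kappa N}+KM^{2k}v$. This is at most $\alpha$ for large $N$.

{\it Misses.} Suppose that $\mathcal F$ holds and that $\psi_\alpha$ decides $\mathcal H_0$. The choice $D_1=D_0$ fails, so $\vol_{2\eta}(\tilde Y_{D,\omega})>v$ for some $\omega$ and some $D\supset D_0$ with $\#D\leq2k$. Let $\mathcal N$ be a finite $\delta$-net of $[b^{-2},b^2]$. By (b), for some $\theta\in\mathcal N$,
\begin{align*}
\vol_{3\eta}(Y_{D,\theta})>v,\qquad\|Y_{D,\theta}\|\leq2b^3\sqrt N .
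\end{align*}
For fixed $(D,\theta)$, this event is independent of $(z_i)_{i\in D}$. By (c), its probability is at most twice that of
\begin{align*}
\mathcal A_\theta\triangleq\{\vol_{4\eta}(X)>v/2,\ X\text{ bounded}\},\qquad X=Y_{\emptyset,\theta}.
\end{align*}
Let $\phi\in\mathcal C(\alpha e^{-\varepsilon N})$. Viewed as a function of this $X$, it has conditional level $\alpha e^{-\varepsilon N}$, by the definition of $\mathcal C$ with $\tau=\tau_0/\theta^2$. The event $\mathcal A_\theta$ is $\mathcal G$-invariant and depends only on $(S,u)$. By Lemma~\ref{le:moments}, it satisfies the hypothesis of Lemma~\ref{le:compare} for $f(u)=f_S(X_Su)$, with $\Delta=\varepsilon N/2$ and measure $v/2$. Integrating over $S$ gives $P(\mathcal A_\theta)\leq2\bPm(\phi)$ for large $N$. Consequently
\begin{align*}
\Pm(\psi_\alpha)\leq e^{-3\kappa N}+KM^{2k}\bPm(\phi).
\end{align*}
With \eqref{eq:lower}, this proves Theorem~\ref{th:ell}.

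\bigskip

It remains to prove Corollary~\ref{co:ell}. The function $1/\chi_\tau$ is the $F$-density of the absolutely continuous part of the probability measure with Stieltjes transform $m_\tau$. Hence $\int\chi_\tau^{-1}dF\leq1$, and Jensen's inequality gives $\mathcal E(s,\tau)>0$. The same bound makes the negative parts of the integrands uniformly integrable. By Fatou's lemma, $\mathcal E(s,\cdot)$ is lower semicontinuous and tends to infinity at $0$ and at $\infty$. Thus $\mathcal E_{\rm ell}(s)>0$.

If $\gamma>\mathcal E(s,\tau)$ for some $\tau$, view $\phi\in\mathcal C(\alpha_N)$ as a function of $Y_{\emptyset,\sqrt\tau}$. Then \eqref{eq:converse} and Lemma~\ref{le:level} give $\bPd(\phi)\to0$.

If $\gamma+c\varepsilon<\mathcal E_{\rm ell}(s)$, observe that the last bound on $\Pm(\psi_\alpha)$ used the conditional level of $\phi$ only for $\theta\in\mathcal N$. It therefore applies to
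\begin{align*}
\phi=\min_{\theta\in\mathcal N}\phi_{\alpha_Ne^{-\varepsilon N}}(Y_{\emptyset,\theta}).
\end{align*}
The miss probability of this detector is exponentially small, by Proposition~\ref{prop:limit} and \eqref{eq:quantile}. So is that of $\psi_{\alpha_N}$, which completes the proof.

\appendix
\section{Proof of Lemma~\ref{le:key}}

Rotating $U$ by $e^{\imath t\Pi}$ could change $\tr SC_U^{-1}$ by an amount of order $\Lambda$, which is too much. We replace $\Pi$ by a generator that acts in the same way on $y$ but fades slowly along a Lanczos basis. Only its second order effect has to be bounded.

\paragraph{Preliminaries}
Fix a window $I_k$ with center $\bar x$, and let $\bar x_j$ be the centers of its bands. Let $V$ be the isometry whose columns are the $w_j$ lying in this window. Let $D=\diag(\bar x_j-\bar x)$ be the corresponding diagonal matrix, so that $\|D\|\leq|I_k|/2$. The Lanczos procedure, restarted if it stops early, gives an orthonormal basis $v_1,v_2,\ldots$ in which $D$ is tridiagonal and $V^*y\in\CC v_1$. Put
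\begin{align*}
\beta_l\triangleq\Big(1-\frac{l-1}L\Big)_+,\qquad\Xi\triangleq\sum_l\beta_lv_lv_l^*,\qquad A_k\triangleq V\Xi V^*,
\end{align*}
with $A_k=0$ if the window contains no $w_j$. The matrix $A_k=O_kA_kO_k$ is Hermitian and vanishes on $\mathcal P$. It has norm at most $1$ and rank at most $L$.

Write $(S-\bar x)O_k=S'+S''$, where $S'=\sum_j(\bar x_j-\bar x)P_j$ and $\|S''\|\leq|I_k|/(2L^2)$. Since $S'V=VD$,
\begin{align*}
[A_k,[A_k,S]]=V[\Xi,[\Xi,D]]V^*+[A_k,[A_k,S'']].
\end{align*}
In the Lanczos basis, $[\Xi,[\Xi,D]]$ has entries $(\beta_l-\beta_{l'})^2D_{ll'}$. At most $2L$ of them are nonzero, and each is at most $|I_k|/(2L^2)$ in modulus. The trace norm of the first term is thus at most $|I_k|/L$. That of the second is at most $4L\|S''\|\leq2|I_k|/L$. Hence
\begin{align}
\label{eq:comm}
\|[A_k,[A_k,S]]\|_1\leq3|I_k|/L .
\end{align}

\paragraph{Core of the proof}
Let $A=\sum_kA_k$. Since $\beta_1=1$, we have $Ay=A\Pi y=\Pi y$, and therefore
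\begin{align*}
e^{\imath tA}y=y+(e^{\imath t}-1)\Pi y=e^{\imath t\Pi}y .
\end{align*}
We may assume that $\mathcal G_S$ has positive measure. The function $\Psi(t)\triangleq\log f_S^\Lambda(e^{\imath tA}y)$ is then finite and $2\pi$-periodic, although $e^{\imath tA}$ itself need not be $2\pi$-periodic.

The matrix $e^{\imath tA}$ lies in $\mathcal G$ and commutes with every $O_k$. Left multiplication by it therefore preserves both $\mathcal G_S$ and the Haar measure. After this change of variables,
\begin{align*}
\Psi(t)=\log\int_{\mathcal G_S}e^{-H_U(t)}\Phi(U^*y)\,dU,\qquad H_U(t)\triangleq\tr\big(Se^{\imath tA}C_U^{-1}e^{-\imath tA}\big).
\end{align*}
By \eqref{eq:comm}, for $U\in\mathcal G_S$,
\begin{align*}
|H_U''(t)|=\big|\tr\big([A,[A,S]]e^{\imath tA}C_U^{-1}e^{-\imath tA}\big)\big|\leq\frac3L\sum_k|I_k|\|O_kC_U^{-1}O_k\|\leq\frac{3\Lambda}L .
\end{align*}
Under the probability measure on $\mathcal G_S$ proportional to the integrand,
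\begin{align*}
\Psi''(t)={\rm Var}(H_U'(t))-\EE[H_U''(t)]\geq-3\Lambda/L .
\end{align*}
By periodicity, every $t$ is within $\pi$ of a point where $\Psi$ is maximal, and $\Psi'$ vanishes at that point. Taylor's formula gives
\begin{align*}
\Psi(t)\geq\max\Psi-\frac{3\pi^2\Lambda}{2L}\geq\Psi(0)-\frac{15\Lambda}L,
\end{align*}
which is the statement of the lemma.

\begin{thebibliography}{99}
\bibitem[arXiv:2512.15290(2025)]{DL} On the asymptotic performance of diagonally loaded detectors for large arrays: to achieve CFAR and optimality, 2025. arXiv:2512.15290.
\bibitem[Bai and Saranadasa(1996)]{BS} Bai, Z., Saranadasa, H., 1996. Effect of high dimension: by an example of a two sample problem. Statist. Sinica 6, 311--329.
\bibitem[Bianchi et~al.(2011)]{BDMN} Bianchi, P., Debbah, M., Ma\"ida, M., Najim, J., 2011. Performance of statistical tests for single-source detection using random matrix theory. IEEE Trans. Inform. Theory 57, 2400--2419.
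\bibitem[Bose and Steinhardt(1995)]{Bose} Bose, S., Steinhardt, A.O., 1995. A maximal invariant framework for adaptive detection with structured and unstructured covariance matrices. IEEE Trans. Signal Process. 43, 2164--2175.
\bibitem[Conte et~al.(1995)]{Conte} Conte, E., Lops, M., Ricci, G., 1995. Asymptotically optimum radar detection in compound-Gaussian clutter. IEEE Trans. Aerosp. Electron. Syst. 31, 617--625.
\bibitem[Couillet et~al.(2016)]{CKP} Couillet, R., Kammoun, A., Pascal, F., 2016. Second order statistics of robust estimators of scatter. Application to GLRT detection for elliptical signals. J. Multivariate Anal. 143, 249--274.
\bibitem[Dempster(1958)]{Dempster} Dempster, A.P., 1958. A high dimensional two sample significance test. Ann. Math. Statist. 29, 995--1010.
\bibitem[Gamboa et~al.(2016)]{GNR} Gamboa, F., Nagel, J., Rouault, A., 2016. Sum rules via large deviations. J. Funct. Anal. 270, 509--559.
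\bibitem[Hoeffding(1965)]{Hoeffding} Hoeffding, W., 1965. Asymptotically optimal tests for multinomial distributions. Ann. Math. Statist. 36, 369--401.
\bibitem[Kammoun et~al.(2015)]{KCPA} Kammoun, A., Couillet, R., Pascal, F., Alouini, M.-S., 2015. Optimal design of the adaptive normalized matched filter detector. arXiv:1501.06027.
\bibitem[Kelly(1986)]{Kelly} Kelly, E.J., 1986. An adaptive detection algorithm. IEEE Trans. Aerosp. Electron. Syst. 22, 115--127.
\bibitem[Kraut et~al.(2005)]{Kraut} Kraut, S., Scharf, L.L., Butler, R.W., 2005. The adaptive coherence estimator: a uniformly most-powerful-invariant adaptive detection statistic. IEEE Trans. Signal Process. 53, 427--438.
\bibitem[L\"auter et~al.(1998)]{LGK} L\"auter, J., Glimm, E., Kropf, S., 1998. Multivariate tests based on left-spherically distributed linear scores. Ann. Statist. 26, 1972--1988.
\bibitem[Lehmann and Stein(1948)]{LS} Lehmann, E.L., Stein, C., 1948. Most powerful tests of composite hypotheses. I. Normal distributions. Ann. Math. Statist. 19, 495--516.
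\bibitem[Mermin and Wagner(1966)]{MW} Mermin, N.D., Wagner, H., 1966. Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models. Phys. Rev. Lett. 17, 1133--1136.
\bibitem[Pfister(1981)]{Pfister} Pfister, C.-E., 1981. On the symmetry of the Gibbs states in two dimensional lattice systems. Comm. Math. Phys. 79, 181--188.
\bibitem[Reed et~al.(1974)]{RMB} Reed, I.S., Mallett, J.D., Brennan, L.E., 1974. Rapid convergence rate in adaptive arrays. IEEE Trans. Aerosp. Electron. Syst. 10, 853--863.
\bibitem[Robey et~al.(1992)]{Robey} Robey, F.C., Fuhrmann, D.R., Kelly, E.J., Nitzberg, R., 1992. A CFAR adaptive matched filter detector. IEEE Trans. Aerosp. Electron. Syst. 28, 208--216.
\bibitem[Robinson et~al.(2020)]{RMH1} Robinson, B.D., Malinas, R., Hero, A.O., 2020. Space-time adaptive detection at low sample support. arXiv:2010.03388.
\bibitem[Robinson et~al.(2021)]{RMH2} Robinson, B.D., Malinas, R., Hero, A.O., 2021. High-dimensional covariance shrinkage for signal detection. arXiv:2103.11830.
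\bibitem[Rubio and Mestre(2011)]{RM} Rubio, F., Mestre, X., 2011. Spectral convergence for a general class of random matrices. Statist. Probab. Lett. 81, 592--602.
\bibitem[Silverstein and Bai(1995)]{SB} Silverstein, J.W., Bai, Z.D., 1995. On the empirical distribution of eigenvalues of a class of large dimensional random matrices. J. Multivariate Anal. 54, 175--192.
\bibitem[Silverstein and Choi(1995)]{SC} Silverstein, J.W., Choi, S.-I., 1995. Analysis of the limiting spectral distribution of large dimensional random matrices. J. Multivariate Anal. 54, 295--309.
\bibitem[Tyler(1987)]{Tyler} Tyler, D.E., 1987. A distribution-free M-estimator of multivariate scatter. Ann. Statist. 15, 234--251.
\bibitem[Zeitouni et~al.(1992)]{ZZM} Zeitouni, O., Ziv, J., Merhav, N., 1992. When is the generalized likelihood ratio test optimal? IEEE Trans. Inform. Theory 38, 1597--1602.
\end{thebibliography}
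\end{document}
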